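\documentclass[12pt, a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Milin's conjecture on logarithmic areas \\ of univalent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we settle Milin's conjecture that the logarithmic coefficients of a normalized univalent function $f$ on the unit disk satisfy
$\sum_n n|\gamma_n|^2r^n\le\frac12\log\max_{|z|=r}|f(z)/z|$ for $0<r<1$.
The conjecture is false: for each $r\in[0.77,1)$, we give a counterexample with real coefficients.
We also establish two weaker forms of it.
The inequality holds for all $f$ if $r$ is below an absolute threshold, and it holds for all $f$ and all $r$ up to an absolute constant factor.
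Our method compares $f$ with the symmetric Koebe functions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the study of univalent functions, the \emph{logarithmic coefficients} have long served as a link between the geometry of a mapping and its Taylor series.
Let $S$ be the class of univalent functions $f$ on the unit disk $\mathbb{D}$ with $f(0)=0$ and $f'(0)=1$.
The logarithmic coefficients $\gamma_n$ of $f\in S$ are defined by
\[
\log\frac{f(z)}{z}=2\sum_{n=1}^\infty\gamma_nz^n.
\]
(Milin~\cite{Mi77} and Duren~\cite[Chapter~5]{Du83} are standard references.)
Their best-known use is in the work of de Branges~\cite{dB85}, who obtained Bieberbach's conjecture by proving inequalities for $\gamma_n$ that Milin had proposed in 1971.

In this paper, we decide a later conjecture of Milin.
Put $M(r,f):=\max_{|z|=r}|f(z)|$.
The conjecture, which is the subject of his 1983 paper~\cite{Mi83}, asserts that
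\begin{equation} \label{eq:Milin}
\sum_{n=1}^\infty n|\gamma_n|^2r^n\le\frac12\log\frac{M(r,f)}{r}
\end{equation}
for every $f\in S$ and $0<r<1$.
Up to the factor $4\pi$, the left-hand side is the \emph{logarithmic area}, that is, the area, counted with multiplicity, of the image of $\{|z|<\sqrt r\}$ under $\log(f(z)/z)$.
We begin with what is known about \eqref{eq:Milin}.

The classical logarithmic area theorem gives
\begin{equation} \label{eq:logarea}
\sum_{n=1}^\infty n|\gamma_n|^2r^{2n}\le\frac12\log\frac{M(r,f)}{r}.
\end{equation}
Thus the question is whether $r^{2n}$ may be replaced by $r^n$.
Nothing more could be expected, since each of the $m$-fold symmetric Koebe functions
\[
k_m(z):=\frac{z}{(1-z^m)^{2/m}},\quad m=1,2,\ldots,
\]
gives equality in \eqref{eq:Milin} for all $r$.
As $(1-r)^2M(r,f)/r$ is non-increasing, \eqref{eq:logarea} at the radius $\sqrt r$ yields \eqref{eq:Milin} with the additive error $\log(1+\sqrt r)$.
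This says little when $M(r,f)/r$ is close to one.

Milin~\cite{Mi83} verified \eqref{eq:Milin} in special cases, including the spirallike functions.
By the growth theorem, \eqref{eq:Milin} would imply Bazilevich's conjecture
$\sum_n n|\gamma_n|^2r^n\le-\log(1-r)$.
Milin and Grinshpan~\cite{MG86} proved this consequence, which follows from de Branges' theorem; see Ponnusamy and Sugawa~\cite[Section~2]{PS19}.
Further results around \eqref{eq:Milin} are found in \cite{MG86}, Andreev and Duren~\cite{AD88}, Girela~\cite{Gi00}, and Grinshpan's survey~\cite{Gr02}.
To our knowledge, the conjecture itself has remained open.

We shall see that the answer depends on the radius.
For each $r\ge0.77$, some $f\in S$ violates \eqref{eq:Milin}.
On the other hand, \eqref{eq:Milin} holds on the whole of $S$ when $r$ is small.
The point of the latter statement is its uniformity.
For a fixed $f$, both sides of \eqref{eq:Milin} are governed by the first non-zero $\gamma_n$ as $r\to0$, but the range of $r$ reached in this way depends on $f$.
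We also prove that the ratio of the two sides is bounded by an absolute constant.

Let us comment on the techniques.
For a starlike function, the Herglotz representation expresses the left-hand side of \eqref{eq:Milin} as an average of $\frac12\log|f(z)/z|$ over $|z|=r$, and \eqref{eq:Milin} follows at once.
We keep track of the error in this classical argument when $f$ is not starlike.
The counterexample is obtained by moving two of the three slits of $k_3$ and then applying a M\"obius transformation that restores the equality of the three peaks of $|f|$.
For small $r$, we control the same error by the inequalities of Prawitz and Grunsky.
For the Koebe function $k_1$, stability estimates of this kind go back to Bazilevich (see \cite[Chapter~5]{Du83}), and a recent one is given by Zhang~\cite[Lemma~1.7]{Zh26}.
We need them at every $k_m$, with constants independent of $m$.
The bound for all $r$ is proved in the half-plane, where we combine the Poisson representation of positive harmonic functions with Koebe's distortion theorem.

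The paper is arranged in the following way.
Section~\ref{sec:results} states the main results: the counterexample (Theorem~\ref{thm:false}), the inequality for small radii (Theorem~\ref{thm:small}), and the inequality with a constant factor (Theorem~\ref{thm:const} and Corollary~\ref{cor:K}).
Section~\ref{sec:prelim} contains the notation, the classical inequalities that we use, and the basic identity.
The three theorems are proved in Sections~\ref{sec:proof1}, \ref{sec:proof2} and \ref{sec:proof3}, which can be read in any order.
Section~\ref{sec:conclusion} lists the questions left open.

\section{Main results}
\label{sec:results}

\subsection{Failure of the conjecture}

For small $t,c>0$, we consider the function
\begin{equation} \label{eq:example}
f_{t,c}(z):=\frac{z}{\bigl(1-z^3-\frac32t(z-z^2)\bigr)^{2/3}+cz},
\end{equation}
where the power equals one at $z=0$.
Its Taylor coefficients are real.

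\begin{theorem} \label{thm:false}
Let $0.77\le r<1$.
For every sufficiently small $t>0$, there exists $c=c(t)>0$ such that $f_{t,c}$ belongs to $S$ and its logarithmic coefficients satisfy
\[
\sum_{n=1}^\infty n|\gamma_n|^2r^n>\frac12\log\frac{M(r,f_{t,c})}{r}.
\]
\end{theorem}

A strict inequality persists for $f_{t,c}(sz)/s$ with $s<1$ close to one, and then for the partial sums of high degree.
Hence \eqref{eq:Milin} fails even for univalent polynomials with real coefficients.

\subsection{Validity for small radii}

By a rotation of $f$ we mean a function $e^{-i\theta}f(e^{i\theta}z)$ with $\theta\in\mathbb{R}$.

\begin{theorem} \label{thm:small}
There exists an absolute constant $r_0>0$ such that \eqref{eq:Milin} holds for every $f\in S$ and $0<r\le r_0$.
For such $r$, equality occurs if and only if $f$ is the identity or a rotation of some $k_m$.
\end{theorem}

\subsection{Validity up to a constant factor}

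\begin{theorem} \label{thm:const}
There exists an absolute constant $C$ such that
\[
\sum_{n=1}^\infty n|\gamma_n|^2r^n\le C\log\frac{M(r,f)}{r}
\]
for every $f\in S$ and $0<r<1$.
\end{theorem}

Let $K(r)$ be the supremum of the ratio of the left-hand side of \eqref{eq:Milin} to the right-hand side, taken over all $f\in S$ other than the identity.
Milin's conjecture says that $K\equiv1$.
The next corollary shows that this is not true even asymptotically.

\begin{corollary} \label{cor:K}
We have $K(r)=1$ for $0<r\le r_0$, $K(r)>1$ for $0.77\le r<1$, and
\[
1<\lim_{r\uparrow1}K(r)=\sup_{0<r<1}K(r)<\infty.
\]
\end{corollary}

\section{Comparison with starlike functions}
\label{sec:prelim}

\subsection{Notation and classical inequalities}

We write $A\lesssim B$ or $A=O(B)$ if $|A|\le CB$ for a constant $C$.
These constants are absolute, except in Section~\ref{sec:proof1}, where they may depend on $r$.
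The $n$-th Taylor coefficient of a function $p$ is denoted by $p_n$.

Given $r\in(0,1)$, we put
\[
\langle p,q\rangle:=\sum_{n=1}^\infty np_n\overline{q_n}\,r^n,
\qquad D(p):=\langle p,p\rangle.
\]
For $f\in S$, let
\[
g(z):=\log\frac{f(z)}{z},\qquad
L:=\max_{|z|=r}\Re g(z),\qquad
\Delta:=\frac12D(g)-L.
\]
As $g_n=2\gamma_n$, the inequality \eqref{eq:Milin} is the same as $\Delta\le0$.

Besides \eqref{eq:logarea}, we use three classical facts.
The first is the inequality of Prawitz~\cite{Pr27}: if $f\in S$, $\lambda>0$ and $(z/f(z))^\lambda=1+\sum_{n\ge1}B_nz^n$, then
\begin{equation} \label{eq:Prawitz}
\sum_{n=1}^\infty(n-\lambda)|B_n|^2\le\lambda.
\end{equation}
The second is Grunsky's inequality~\cite[Section~4.3]{Du83}: if $F\in S$ and
\[
\mathcal{K}_F(\zeta,\eta):=\log\frac{F(\zeta)-F(\eta)}{\zeta-\eta}=\sum_{k,l\ge0}c_{kl}\zeta^k\eta^l,
\]
then, for every geometrically decaying complex sequence $(\lambda_k)$,
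\begin{equation} \label{eq:Grunsky}
\Bigl|\sum_{k,l\ge1}c_{kl}\lambda_k\lambda_l\Bigr|\le\sum_{k\ge1}\frac{|\lambda_k|^2}{k}.
\end{equation}
The third is Koebe's distortion theorem~\cite[Section~2.3]{Du83} in invariant form: if $F$ is univalent on the upper half-plane $\mathbb{H}$, then
\begin{equation} \label{eq:Koebe}
|F'(z)|\,\Im z\le e^{2d_{\mathbb{H}}(z,z')}|F'(z')|\,\Im z',\quad z,z'\in\mathbb{H}.
\end{equation}
Here, $d_{\mathbb{H}}$ is the distance of the metric $|dz|/\Im z$.

\subsection{The basic identity}

\begin{lemma} \label{lem:identity}
Let $f\in S$, and let $\zeta_1,\ldots,\zeta_m$ be points of the unit circle.
Put
\[
G(z):=-\frac2m\sum_{j=1}^m\log(1-\overline{\zeta_j}z),\qquad h:=g-G,
\]
\[
X:=\frac1m\sum_{j=1}^m\Re h(r\zeta_j),\qquad
\Gamma:=\frac1m\sum_{j=1}^m\bigl(L-\Re g(r\zeta_j)\bigr)\ge0.
\]
Then
\begin{equation} \label{eq:identity}
\Delta=X+\frac12D(h)-\Gamma.
\end{equation}
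\end{lemma}

\begin{proof}
Since $n\overline{G_n}=(2/m)\sum_j\zeta_j^n$, we have $\langle p,G\rangle=(2/m)\sum_jp(r\zeta_j)$ whenever $p(0)=0$.
Hence
\begin{align*}
\frac12D(g)
&=\frac12\langle G,G\rangle+\Re\langle h,G\rangle+\frac12D(h)\\
&=\frac1m\sum_j\Re(g+h)(r\zeta_j)+\frac12D(h).
\end{align*}
Subtracting $L$ gives \eqref{eq:identity}.
\end{proof}

If $f=k_m$ and the $\zeta_j$ are the $m$-th roots of unity, then $h=0$ and $\Gamma=0$.
Thus $k_m$ and its rotations give equality in \eqref{eq:Milin}.

\section{Proof of Theorem~\ref{thm:false}}
\label{sec:proof1}

In this section, $r$ is fixed, and
\[
\rho:=r^3,\quad
M_0:=k_3(r),\quad
\kappa:=\frac{1+\rho}{1-\rho},\quad
\beta:=\frac{6\rho}{(1-\rho)^2},\quad
a:=\frac{r-r^2}{1-\rho}.
\]
The index $j$ runs over $\{-1,0,1\}$, and $\varphi_j:=2\pi j/3$.
The averages over $j$ of $e^{i\varphi_j}$ and $e^{2i\varphi_j}$ vanish, and those of $\cos^2\varphi_j$ and $\sin^2\varphi_j$ equal $1/2$.

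\subsection{Univalence and choice of the parameter}

For small real $t$, the polynomial
\[
P_t(z):=1-z^3-\tfrac32t(z-z^2)=(1-z)\bigl(1+(1-\tfrac32t)z+z^2\bigr)
\]
has the zeros $\zeta_j=e^{i\theta_j}$, where $\theta_j$ is real and
\begin{equation} \label{eq:theta}
\theta_j=\varphi_j-t\sin\varphi_j+O(t^2).
\end{equation}
Let $F_t:=zP_t^{-2/3}$.
Then $F_0=k_3$ and $f_{t,c}=F_t/(1+cF_t)$.

\begin{lemma} \label{lem:univalent}
If $t>0$ is small and $0<c<1$, then $f_{t,c}\in S$.
\end{lemma}

\begin{proof}
The function $zF_t'/F_t=\frac13\sum_j(1+\overline{\zeta_j}z)/(1-\overline{\zeta_j}z)$ has positive real part.
Hence $F_t$ is starlike and belongs to $S$.
Being univalent with real coefficients, $F_t$ is real only on $(-1,1)$.
It is non-negative on $[0,1)$, and it exceeds $-1$ on $(-1,0)$ because $P_t>1$ there.
Thus $F_t$ omits the value $-1/c$, and $F_t/(1+cF_t)\in S$.
\end{proof}

We apply Lemma~\ref{lem:identity} to $f_{t,c}$ and these three points $\zeta_j$.
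Then
\begin{align}
G(z)&=-\frac23\log P_t(z)=-\frac23\log(1-z^3)+t\,\frac{z-z^2}{1-z^3}+O(t^2), \label{eq:G}\\
h(z)&=-\log(1+cF_t(z)). \label{eq:h}
\end{align}
For all real $(t,c)$ near $(0,0)$, these functions are holomorphic on a fixed neighborhood of $\{|z|\le\sqrt r\}$ and depend analytically on $(t,c)$.

Let $U(\theta):=\Re g(re^{i\theta})$.
At $t=c=0$, we have $U(\theta)=-\frac23\log|1-\rho e^{3i\theta}|$.
This function attains its maximum exactly at the three points $\varphi_j$, and $U''(\varphi_j)=-\beta<0$.
Hence, for small $(t,c)$, the function $U$ has one local maximum near each $\varphi_j$.
Its location and its value $L_j(t,c)$ are analytic in $(t,c)$, and $L=\max_jL_j$.
Since $U$ is even, $L_1=L_{-1}$.
By \eqref{eq:G} and \eqref{eq:h},
\[
L_j(t,c)=\log\frac{M_0}{r}+(at-cM_0)\cos\varphi_j+O(t^2+c^2).
\]
The implicit function theorem, applied to $L_0-L_1$, gives an analytic function
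\[
c(t)=\frac{at}{M_0}+O(t^2)
\]
along which $L_{-1}=L_0=L_1=L$.
From now on, $c=c(t)$ with small $t>0$, and $\varepsilon:=at$.
Lemma~\ref{lem:univalent} shows that $f_{t,c}\in S$.

\subsection{Second-order expansion}

We compute the three terms of \eqref{eq:identity} in turn.

\begin{lemma} \label{lem:X}
$\displaystyle X=-\frac{1+r-r^2}{2r}\,\varepsilon^2+O(\varepsilon^3)$.
\end{lemma}

\begin{proof}
At $z=re^{i\varphi_j}$, we have $k_3(z)=M_0e^{i\varphi_j}$, $zk_3'(z)/k_3(z)=\kappa$, and $z^2=r^2e^{-i\varphi_j}$.
Thus \eqref{eq:theta} and \eqref{eq:G} give
\[
F_t(r\zeta_j)=M_0e^{i\varphi_j}\bigl(1+t(a\cos\varphi_j+i\tilde a\sin\varphi_j)\bigr)+O(t^2),
\]
where
\[
\tilde a:=\frac{r+r^2}{1-\rho}-\kappa=-\frac{(1-r)(1-r^2)}{1-\rho}=-\frac{1-r^2}{r}\,a.
\]
The average of $F_t(r\zeta_j)$ is therefore $M_0t(a-\tilde a)/2+O(t^2)$, and that of $F_t(r\zeta_j)^2$ is $O(t)$.
Since $h=-cF_t+c^2F_t^2/2+O(t^3)$, we obtain
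\[
X=-\frac{\varepsilon t(a-\tilde a)}{2}+O(t^3)
=-\frac{\varepsilon^2}{2}\Bigl(1+\frac{1-r^2}{r}\Bigr)+O(\varepsilon^3).
\qedhere
\]
\end{proof}

\begin{lemma} \label{lem:Gamma}
$\displaystyle \Gamma=\frac{(2r^2+3r-3)^2}{24r}\,\varepsilon^2+O(\varepsilon^3)$.
\end{lemma}

\begin{proof}
The number $-U'(\theta_j)$ is the imaginary part of $zg'(z)$ at $z=r\zeta_j$.
Up to $O(t^2)$, it is the sum of three contributions.
By \eqref{eq:theta}, the first term of \eqref{eq:G} contributes $-\beta t\sin\varphi_j$.
The second term of \eqref{eq:G} equals $t\sum_{n\ge0}(z^{3n+1}-z^{3n+2})$ and contributes
\[
t\sin\varphi_j\sum_{3\nmid n}nr^n
=t\sin\varphi_j\Bigl(\frac{r}{(1-r)^2}-\frac{3\rho}{(1-\rho)^2}\Bigr).
\]
The function $h$ contributes $-\varepsilon\kappa\sin\varphi_j$.
Since
\[
\frac{r}{(1-r)^2}-\frac{9\rho}{(1-\rho)^2}
=\frac{r(1+4r+r^2)}{(1+r+r^2)^2}=a(1+3a),
\]
we get
\begin{align*}
U'(\theta_j)&=\varepsilon(\kappa-1-3a)\sin\varphi_j+O(\varepsilon^2)\\
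&=\varepsilon\,\frac{r(2r^2+3r-3)}{1-\rho}\sin\varphi_j+O(\varepsilon^2).
\end{align*}
By the choice of $c(t)$, the function $U$ attains the value $L$ at a critical point within $O(\varepsilon)$ of $\theta_j$, and $U''=-\beta+O(\varepsilon)$ between these two points.
Hence
\[
L-U(\theta_j)=\frac{U'(\theta_j)^2}{2\beta}+O(\varepsilon^3).
\]
Averaging over $j$ proves the lemma.
\end{proof}

\begin{lemma} \label{lem:Dh}
$\displaystyle D(h)=\frac{\Phi(\rho)}{r}\,\varepsilon^2+O(\varepsilon^3)$ with $\Phi(\rho)\ge1+\dfrac49\rho$.
\end{lemma}

\begin{proof}
Let $(\alpha)_n:=\alpha(\alpha+1)\cdots(\alpha+n-1)$.
We have $h=-\varepsilon k_3/M_0+O(\varepsilon^2)$ and $k_3(z)=\sum_{n\ge0}(2/3)_nz^{3n+1}/n!$.
The expansion thus holds with
\[
\Phi(\rho):=(1-\rho)^{4/3}\sum_{n=0}^\infty(3n+1)\Bigl(\frac{(2/3)_n}{n!}\Bigr)^2\rho^n.
\]
Euler's transformation of the hypergeometric series gives
\[
\sum_{n=0}^\infty\Bigl(\frac{(2/3)_n}{n!}\Bigr)^2\rho^n=(1-\rho)^{-1/3}H(\rho),
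\qquad
H(\rho):=\sum_{n=0}^\infty\Bigl(\frac{(1/3)_n}{n!}\Bigr)^2\rho^n.
\]
Applying $1+3\rho\,d/d\rho$, we find $\Phi=H+3\rho(1-\rho)H'$.
Hence $\Phi_0=1$.
As $H_n=H_{n-1}(3n-2)^2/(9n^2)$, the other coefficients are
\[
\Phi_n=(3n+1)H_n-3(n-1)H_{n-1}=\frac{4H_{n-1}}{9n^2}>0.
\]
In particular, $\Phi_1=4/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
By \eqref{eq:identity} and Lemmas~\ref{lem:X}--\ref{lem:Dh},
\begin{align*}
\Delta&\ge\frac{\varepsilon^2}{2r}\Bigl(\frac49r^3-r+r^2-\frac{(2r^2+3r-3)^2}{12}\Bigr)+O(\varepsilon^3)\\
&=\frac{q(r)}{72r}\,\varepsilon^2+O(\varepsilon^3),
\end{align*}
where $q(r):=-12r^4-20r^3+45r^2+18r-27$.
We have $q''(r)=-144r^2-120r+90<0$ for $r\ge1/2$, while $q(0.77)=0.191\ldots$ and $q(1)=4$.
Hence $q>0$ on $[0.77,1]$, and $\Delta>0$ for all small $t>0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:small}}
\label{sec:proof2}

Throughout this section, $r\le10^{-3}$, and this bound is lowered finitely many times without further notice.
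The implied constants do not depend on $f$, on $r$, or on the integer $m$ chosen below.

\subsection{Choice of the comparison function}

The identity gives equality in \eqref{eq:Milin}.
Let $f\in S$ be any other function, so that $L>0$.
Since $L-\Re g\ge0$ on $\{|z|\le r\}$, Carath\'eodory's lemma gives
\begin{equation} \label{eq:Cara}
|g_n|r^n\le2L,\quad n\ge1.
\end{equation}
Let $m$ be the least positive integer with $mL/r^m\ge\sqrt r$, and put
\[
\rho:=r^m,\qquad x:=mL/\rho.
\]
Then
\begin{equation} \label{eq:x}
\sqrt r\le x\le2/\sqrt r.
\end{equation}
The upper bound follows from the minimality if $m\ge2$, and from the growth theorem $L\le-2\log(1-r)$ if $m=1$.

After a rotation, we may assume that $b:=mg_m/2\ge0$.
We put $d:=|1-b|$ and use Lemma~\ref{lem:identity} with the $m$-th roots of unity, so that $G(z)=-(2/m)\log(1-z^m)$.
Then $h_n=g_n$ if $m\nmid n$, and $h_m=-2(1-b)/m$.
We normalize the terms of \eqref{eq:identity} by
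\[
\xi:=\frac m\rho X,\qquad Y:=\frac m\rho\Gamma,\qquad
\mathcal{E}:=\frac m\rho D(h)=\mathcal{E}_-+4d^2+\mathcal{E}_+,
\]
where
\[
\mathcal{E}_-:=\frac m\rho\sum_{n<m}n|h_n|^2r^n,\qquad
\mathcal{E}_+:=\frac m\rho\sum_{n>m}n|h_n|^2r^n.
\]
The identity \eqref{eq:identity} now reads
\begin{equation} \label{eq:normalized}
\frac m\rho\Delta=\xi+2d^2+\frac{\mathcal{E}_-+\mathcal{E}_+}{2}-Y.
\end{equation}
The next three subsections estimate $\mathcal{E}_+$, $\mathcal{E}_-$ and $\xi$, respectively.

\subsection{Coefficients of high order}

\begin{lemma} \label{lem:high}
We have
\[
\mathcal{E}_-\lesssim1,\qquad b\le1+O(r\mathcal{E}_-),\qquad
\mathcal{E}_+\lesssim r(d+\mathcal{E}_-).
\]
In particular, $d\lesssim1$ and $\mathcal{E}_+\lesssim r$.
\end{lemma}

\begin{proof}
By \eqref{eq:Cara} and \eqref{eq:x},
\[
\mathcal{E}_-\le\frac{4m^2L^2}{\rho}\sum_{n<m}r^{-n}\lesssim x^2r\le4.
\]
Hence $\alpha:=\sqrt{r\mathcal{E}_-}\lesssim\sqrt r$.

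We use the submultiplicative norm $\|p\|_\tau:=\sum_n|p_n|\tau^n$.
Let $p(z):=(m/2)\sum_{n<m}g_nz^n$.
For $2\sqrt r\le\tau\le1$, the Cauchy--Schwarz inequality gives
\[
\|p\|_\tau\le\frac m2\Bigl(\frac{\rho\,\mathcal{E}_-}{m}\Bigr)^{1/2}
\Bigl(\sum_{1\le n<m}\frac{(\tau^2/r)^n}{n}\Bigr)^{1/2}\lesssim\tau^{m-1}\alpha,
\]
because each term of the last sum is at least twice the preceding one.
The function $B:=e^{-mg/2}$ has the same coefficients as $e^{-p}$ below degree $m$, and $B_m+b$ is the $m$-th coefficient of $e^{-p}-1+p$.
Thus
\begin{equation} \label{eq:Blow}
\sum_{1\le n<m}|B_n|\tau^n\lesssim\tau^{m-1}\alpha,\qquad B_m=-b+O(\alpha^2).
\end{equation}
By \eqref{eq:Prawitz} with $\lambda=m/2$ and \eqref{eq:Blow} with $\tau=1$,
\[
\sum_{n\ge m}|B_n|^2\le1+\sum_{1\le n<m}|B_n|^2\le1+O(\alpha^2).
\]
It follows that $b\le1+O(\alpha^2)$, that $d\lesssim1$, and that
\begin{equation} \label{eq:Bhigh}
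\sum_{n>m}|B_n|^2\lesssim d+\alpha^2.
\end{equation}

Now fix $\tau:=2\sqrt r$, and put $\sigma:=\sqrt{d+\mathcal{E}_-}\lesssim1$ and $E:=B-(1-z^m)$.
By \eqref{eq:Blow} and \eqref{eq:Bhigh},
\[
\|E\|_\tau\lesssim\tau^m\sigma,\qquad\sum_{n>m}|E_n|\tau^n\lesssim\tau^{m+1}\sigma.
\]
Since $(m/2)h=-\log\bigl(1+E/(1-z^m)\bigr)$, we have $\|(m/2)h+E\|_\tau\lesssim\tau^{2m}\sigma$.
Therefore $\sum_{n>m}|h_n|\tau^n\lesssim\tau^{m+1}\sigma/m$, and
\[
\mathcal{E}_+=\frac m\rho\sum_{n>m}\frac{n}{4^n}|h_n|^2\tau^{2n}
\lesssim\frac m\rho\cdot\frac{m+1}{4^{m+1}}\cdot\frac{\tau^{2m+2}\sigma^2}{m^2}
\lesssim r\sigma^2.
\qedhere
\]
\end{proof}

For $k\ge2$, the definition of $\mathcal{E}_+$ gives $m|h_{km}|\rho^{k-1}\le\sqrt{\mathcal{E}_+}\,\rho^{(k-1)/2}$.
Since $g_{km}=h_{km}+2/(km)$, Lemma~\ref{lem:high} yields
\begin{equation} \label{eq:tail}
\sum_{k\ge2}k^2m\bigl(|h_{km}|+|g_{km}|\bigr)\rho^{k-1}\lesssim r.
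\end{equation}
Averaging over the $m$-th roots of unity keeps only the coefficients of index divisible by $m$.
Hence
\begin{equation} \label{eq:rough}
\xi=-2(1-b)+O(r),\qquad Y=x-2b+O(r).
\end{equation}
In particular, $Y\lesssim1/\sqrt r$.

\subsection{Coefficients of low order}

\begin{lemma} \label{lem:low}
$\mathcal{E}_-+\mathcal{E}_+\lesssim\sqrt r\,Y+rd$.
\end{lemma}

\begin{proof}
Write
\[
\psi(\theta):=L-\Re g(re^{i\theta})=\sum_{n\in\mathbb{Z}}\psi_ne^{in\theta},
\]
so that $\psi\ge0$ and $|\psi_{\pm n}|=|g_n|r^n/2$ for $n\ge1$.
For $0\le k<m$ and real $s$, let
\[
\Psi_k(s):=\sum_{l\in\mathbb{Z}}\psi_{k+lm}e^{ils}
=\frac1m\sum_{j=1}^m\psi\Bigl(\frac{s+2\pi j}{m}\Bigr)e^{-ik(s+2\pi j)/m}.
\]
The second expression shows that $|\Psi_k|\le\Psi_0$ and $\Psi_0(0)=\Gamma$.
By \eqref{eq:tail} and $b\lesssim1$, we have $|\Psi_0''|\lesssim\rho/m$.
Hence
\begin{equation} \label{eq:Psi}
|\Psi_k(s)|\le\Psi_0(s)+\Psi_0(-s)\lesssim\frac\rho m(Y+s^2).
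\end{equation}

Let $1\le n<m$ and $k:=m-n$.
Then
\[
\Psi_k(s)-\Psi_k(0)=\psi_{-n}(e^{-is}-1)+\sum_{l\ne0,-1}\psi_{k+lm}(e^{ils}-1).
\]
In the last sum, the integer $\nu=|k+lm|$ exceeds $m$, is not divisible by $m$, occurs at most twice, and satisfies $|l|\le2\nu/m$.
Moreover,
\[
\sum_{\nu>m}\frac\nu m|h_\nu|r^\nu
\le\Bigl(\frac{\rho\,\mathcal{E}_+}{m}\Bigr)^{1/2}\Bigl(\sum_{\nu>m}\frac{\nu r^\nu}{m^2}\Bigr)^{1/2}
\lesssim\frac\rho m\sqrt{r\mathcal{E}_+}.
\]
Together with \eqref{eq:Psi}, this gives
\[
|g_n|r^n\lesssim\frac\rho m\Bigl(\frac Ys+s+\sqrt{r\mathcal{E}_+}\Bigr),\quad0<s\le1.
\]
We take $s=\min\{1,\sqrt Y\}$, or let $s\to0$ if $Y=0$.
Summing over $n$, we get
\[
\mathcal{E}_-\lesssim(Y^2+Y+r\mathcal{E}_+)\,\rho\sum_{n<m}r^{-n}
\lesssim\sqrt r\,Y+r^2\mathcal{E}_+.
\]
The lemma follows from this and $\mathcal{E}_+\lesssim r(d+\mathcal{E}_-)$.
\end{proof}

\subsection{The linear term}

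The error $O(r)$ in \eqref{eq:rough} is too large when $f$ is close to $k_m$.
Grunsky's inequality gives a one-sided bound whose error vanishes at $k_m$.

\begin{lemma} \label{lem:linear}
$\xi\le-(1-b)+O\bigl(r(d+\mathcal{E})\bigr)$.
\end{lemma}

\begin{proof}
We work with the square-root transforms
\[
F(\zeta):=\zeta e^{g(\zeta^2)/2},\qquad F_0(\zeta):=\zeta(1-\zeta^{2m})^{-1/m}
\]
of $f$ and $k_m$, both of which belong to $S$.

\emph{Step 1: a negative semidefinite kernel.}
For a power series $\mathcal{K}(\zeta,\eta)=\sum c_{kl}\zeta^k\eta^l$, let
\[
\Pi\mathcal{K}(u,v):=2m\sum_{k,l\ \mathrm{odd}}c_{km,lm}u^kv^l.
\]
With $\omega:=e^{i\pi/m}$, this means that
\[
\Pi\mathcal{K}(\zeta^m,\eta^m)=\frac1{2m}\sum_{j,j'=1}^{2m}(-1)^{j+j'}\mathcal{K}(\omega^j\zeta,\omega^{j'}\eta).
\]
Suppose that a germ $\tilde F(\zeta)=\zeta+\cdots$ satisfies $\tilde F(\omega\zeta)=\omega\tilde F(\zeta)$, and define $\tilde A$ by $\tilde A(\zeta^m)=\tilde F(\zeta)^m$.
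The products of $\zeta-\omega^j\eta$ over even $j$ and over odd $j$ are $\zeta^m-\eta^m$ and $\zeta^m+\eta^m$, respectively.
Hence
\begin{equation} \label{eq:symkernel}
\Pi\mathcal{K}_{\tilde F}(u,v)=\log\Bigl(\frac{\tilde A(u)-\tilde A(v)}{\tilde A(u)+\tilde A(v)}\cdot\frac{u+v}{u-v}\Bigr).
\end{equation}
For $\tilde F=F_0$, the function $\tilde A$ is $A(u):=u/(1-u^2)$, and
\[
\Pi\mathcal{K}_{F_0}(u,v)=\log\frac{1+uv}{1-uv}=\sum_{k\ \mathrm{odd}}\frac2k(uv)^k.
\]
By \eqref{eq:Grunsky}, the coefficients of $N:=\Pi(\mathcal{K}_F-\mathcal{K}_{F_0})$ therefore satisfy
\begin{equation} \label{eq:negative}
\Re\sum_{k,l\ \mathrm{odd}}N_{kl}\lambda_k\lambda_l\le0
\end{equation}
for every geometrically decaying \emph{real} sequence $(\lambda_k)$.

We introduce the variables $W:=A(u)^2=k_1(u^2)$ and $Z:=A(v)^2$.
Since $N$ is odd in each variable, we can write
\[
N(u,v)=2A(u)A(v)\Lambda(W,Z)
\]
with $\Lambda$ holomorphic for $|W|,|Z|<1/4$.
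Given real numbers $a_1,a_2$ and points $W_j=k_1(u_j^2)\in(-1/4,1/4)$, the numbers $\lambda_k=\sum_ja_ju_j^{k-1}(1-u_j^2)$ are real for odd $k$.
Thus \eqref{eq:negative} gives
\begin{equation} \label{eq:Lambda}
\Re\sum_{j,j'=1}^2a_ja_{j'}\Lambda(W_j,W_{j'})\le0.
\end{equation}

\emph{Step 2: linearization.}
Let $p:=e^{h/2}-1$ and $\delta(\zeta):=F(\zeta)-F_0(\zeta)=F_0(\zeta)p(\zeta^2)$.
Then
\[
\mathcal{K}_F-\mathcal{K}_{F_0}=\log(1+Q),\qquad
Q(\zeta,\eta):=\frac{\delta(\zeta)-\delta(\eta)}{F_0(\zeta)-F_0(\eta)}.
\]
The substitution $(\zeta,\eta)\mapsto(\omega\zeta,\omega\eta)$ leaves $\Pi Q$ unchanged and amounts to replacing $p(z)$ by $p(\omega^2z)$.
In computing $\Pi Q$, we may thus replace $p$ by $p^*(z):=\sum_kp_{km}z^{km}$.
After this replacement, $Q$ is the derivative at $\epsilon=0$ of $\mathcal{K}_{\tilde F}$ for $\tilde F(\zeta)=F_0(\zeta)(1+\epsilon p^*(\zeta^2))$.
Differentiating \eqref{eq:symkernel}, we obtain
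\[
\Pi Q=2A(u)A(v)\frac{P(W)-P(Z)}{W-Z},\qquad P(W):=m\sum_{k\ge1}p_{km}u^{2k}.
\]
Consequently,
\begin{equation} \label{eq:split}
\Lambda(W,Z)=\frac{P(W)-P(Z)}{W-Z}+R(W,Z),\qquad
R:=\frac{\Pi(\log(1+Q)-Q)}{2A(u)A(v)}.
\end{equation}

We estimate $R$.
As $S$ is compact, $|g'|+|G'|\lesssim1$ on $\{|z|\le1/2\}$.
For $|\zeta|\le4\sqrt r$ and $z=\zeta^2$, we thus have $|F_0'(\zeta)-1|\lesssim r$ and
\[
|\delta'(\zeta)|\lesssim|h(z)|+|zh'(z)|\lesssim r.
\]
It follows that
$|Q|\le2|\delta(\zeta)-\delta(\eta)|/|\zeta-\eta|\le1/2$ for $|\zeta|,|\eta|\le4\sqrt r$.
By Parseval's formula, the mean square of this divided difference on the torus $|\zeta|=|\eta|=4\sqrt r$ equals $\sum_jj|\delta_j|^2(16r)^{j-1}$, which is at most the mean of $|\delta'|^2$ on $|\zeta|=4\sqrt r$.
The mean of $|\log(1+Q)-Q|$ on the torus is therefore bounded by a constant times
\begin{equation} \label{eq:gain}
\sum_{n\ge1}n^2|h_n|^2(16r)^{2n}\le D(h)\max_{n\ge1}n(256r)^n\lesssim rD(h).
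\end{equation}
Hence the coefficient of $\zeta^k\eta^l$ in $\log(1+Q)-Q$ is $O\bigl(rD(h)(4\sqrt r)^{-k-l}\bigr)$.
Put $W_0:=k_1(\rho)=\rho/(1-\rho)^2$.
If $|W|\le2W_0$, then $|u|\le2\sqrt\rho\le(4\sqrt r)^m/2$.
Summing the series that defines $\Pi$, we get
\begin{equation} \label{eq:R}
|R(W,Z)|\lesssim\frac{mrD(h)}{\rho}=r\mathcal{E},\quad|W|,|Z|\le2W_0.
\end{equation}

\emph{Step 3: a differential inequality.}
Let $V(s):=\Re P(sW_0)/W_0$ for $-1\le s\le1$.
We use \eqref{eq:Lambda} with the points $sW_0$ and $0$ and with the weights $1+s$ and $-1$.
The contribution of $R$ is the mixed second difference of the function $(s_1,s_2)\mapsto(1+s_1)(1+s_2)R(s_1W_0,s_2W_0)$ over the square with opposite corners $(0,0)$ and $(s,s)$.
It is $O(r\mathcal{E}s^2)$ by \eqref{eq:R} and Cauchy's estimate.
Thus \eqref{eq:split} gives, for $s\ne0$,
\[
\frac1{s^2}\Bigl((1+s)^2V'(s)-2(1+s)\frac{V(s)}{s}+V'(0)\Bigr)\le O(r\mathcal{E}).
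\]
The left-hand side is the derivative of
\[
\frac{(1+s)^2V(s)-s(1+s)V'(0)}{s^2}.
\]
This function is smooth on $[-1,1]$ because $V(0)=0$, and it vanishes at $s=-1$.
Integrating over $[-1,1]$, we obtain
\begin{equation} \label{eq:V}
2V(1)\le V'(0)+O(r\mathcal{E}).
\end{equation}

Finally, $|p-h/2|\lesssim|h|^2$ on $|z|=16r$, so that $p_n=h_n/2+O\bigl(rD(h)(16r)^{-n}\bigr)$ by \eqref{eq:gain}.
Hence
\begin{align*}
V'(0)&=m\Re p_m=-(1-b)+O(r\mathcal{E}),\\
2V(1)&=\frac{2m}{W_0}\sum_{k\ge1}\Re p_{km}\rho^k=(1-\rho)^2\xi+O(r\mathcal{E}).
\end{align*}
Substituting these into \eqref{eq:V} proves the lemma.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose first that $d>1/4$.
By Lemma~\ref{lem:high}, we then have $d=1-b$.
By \eqref{eq:rough},
\[
\xi+2d^2=-2bd+O(r)\le-b/2+O(r).
\]
Lemma~\ref{lem:low} gives $\mathcal{E}_-+\mathcal{E}_+\le Y+O(r)$.
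Hence \eqref{eq:normalized}, \eqref{eq:rough} and \eqref{eq:x} yield
\[
\frac m\rho\Delta\le-\frac{2b+Y}{4}+O(r)=-\frac x4+O(r)\le-\frac{\sqrt r}{4}+O(r)<0.
\]

Suppose next that $d\le1/4$, so that $2d^2\le d/2$.
Lemma~\ref{lem:high} gives $1-b\ge d-O(r\mathcal{E}_-)$, and Lemma~\ref{lem:low} gives $\mathcal{E}\lesssim d+Y$.
By Lemma~\ref{lem:linear}, $\xi\le-d+O(r(d+Y))$.
Using Lemma~\ref{lem:low} once more in \eqref{eq:normalized}, we get
\[
\frac m\rho\Delta\le-\frac d2-Y+O\bigl(\sqrt r\,(d+Y)\bigr)\le-\frac{d+Y}{4}\le0.
\]
If $\Delta=0$, then $d=Y=0$.
In that case $\mathcal{E}=0$, that is, $f=k_m$.
The converse was noted after Lemma~\ref{lem:identity}.
\end{proof}

\section{Proof of Theorem~\ref{thm:const} and Corollary~\ref{cor:K}}
\label{sec:proof3}

\subsection{A local estimate in the half-plane}

In this section, $z=x+iy$.
The lines $y=1$ and $y=1/2$ will correspond to the circles of radii $r$ and $\sqrt r$.

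\begin{proposition} \label{prop:local}
Let $\phi$ be a holomorphic function on $\mathbb{H}$.
Suppose that $z+\phi(z)$ is univalent on $\mathbb{H}$ and that $\Im\phi\ge0$ for $y\ge1$.
Then
\begin{equation} \label{eq:local}
\int_{-1}^1\int_{1/2}^1|\phi'(x+iy)|^2\,dy\,dx\lesssim\Im\phi(2i)+|\phi'(2i)|^2.
\end{equation}
\end{proposition}

\begin{proof}
Adding a real constant, we may assume that $\phi(2i)=i\varepsilon$ with $\varepsilon\ge0$.
If $\varepsilon=0$, then $\phi$ is constant.
By \eqref{eq:Koebe}, the left-hand side of \eqref{eq:local} is always $O(1+|\phi'(2i)|^2)$.
It thus suffices to bound it by $O(\varepsilon)$ when $\varepsilon$ is positive and smaller than an absolute constant.

By \eqref{eq:Koebe}, $\phi$ and its derivatives grow at most polynomially in each closed horizontal strip of finite width in $\mathbb{H}$.
This justifies the use of the three-lines theorem and the shifts of contour below, since a Gaussian factor will always be present.

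\emph{Step 1: consequences of positivity.}
The function $\phi/(i\varepsilon)$ has positive real part in $\{y>1\}$ and equals one at $2i$.
By Schwarz's lemma, with $k:=|z-2i|/|z|$,
\[
|\phi(z)|\le\varepsilon\,\frac{1+k}{1-k}\le\frac{4\varepsilon}{1-k^2}=\frac{\varepsilon|z|^2}{y-1},\quad y>1.
\]
Hence, by Cauchy's estimate,
\begin{equation} \label{eq:top}
|\phi(x+2i)|+|\phi'(x+2i)|\lesssim\varepsilon(1+x^2).
\end{equation}
The Poisson representation of $\Im\phi$ in $\{y>1\}$ gives
\begin{equation} \label{eq:Poisson}
\int_{\mathbb{R}}\frac{\Im\phi(x+i)}{1+x^2}\,dx\le\pi\varepsilon.
\end{equation}

\emph{Step 2: a bound down to a height of order $1/\log(1/\varepsilon)$.}
Let $w(z):=e^{-(z-i)^2}$.
This weight is positive on the line $y=1$, and $e^{-x^2}\le|w|\le e^{1-x^2}$ for $0\le y\le2$.
Put
\[
\mu(y):=\sup_x|(w\phi')(x+iy)|<\infty.
\]
By \eqref{eq:Koebe}, $|1+\phi'(x+iy)|\le8|1+\phi'(x+2iy)|$.
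Hence
\begin{equation} \label{eq:doubling}
\mu(y)\le25(\mu(2y)+1),\quad0<y\le1.
\end{equation}
We define $\eta>0$ by $\varepsilon^{\eta/4}=1/50$.
For small $\varepsilon$, we have $\eta\le1/8$, and $\mu(2)\le\sqrt\varepsilon$ by \eqref{eq:top}.
The three-lines theorem, with $\vartheta:=\eta/(2-\eta)\ge\eta/2$, gives
\[
\mu(2\eta)\le\mu(\eta)^{1-\vartheta}\mu(2)^\vartheta\le\frac{1+\mu(\eta)}{50}.
\]
Together with \eqref{eq:doubling}, this yields $\mu(\eta)\le51$.
Thus $|\phi'|\lesssim e^{x^2}$ for $\eta\le y\le2$.
Integrating from the line $y=2$, we get the same bound for $|\phi|$.

Let $\chi:=w^2\phi$.
By these bounds, \eqref{eq:top} and \eqref{eq:Poisson},
\begin{gather}
|\chi'(z)|\lesssim(1+|x|)e^{-x^2},\quad\eta\le y\le2, \label{eq:chi1}\\
|\chi(x+2i)|\lesssim\varepsilon e^{-x^2},\qquad
\int_{\mathbb{R}}|\Im\chi(x+i)|\,dx\lesssim\varepsilon. \label{eq:chi2}
\end{gather}

\emph{Step 3: the energy above the line $y=y_0:=(1+\eta)/2$.}
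Put
\[
N(y):=\int_{\mathbb{R}}|\chi|^2\,dx,\qquad
J(y):=\int_{\mathbb{R}}\chi'\,\overline{\chi}\,dx,\qquad
I(y):=\int_{\mathbb{R}}|\chi'|^2\,dx,
\]
where the integrands are evaluated at $x+iy$.
Then $N'=-2\Im J$ and $N''=4I$.
The function $\chi'(z)\overline{\chi(\bar z+2iy_0)}$ is holomorphic for $0<y<2y_0$.
Moving the contour from $y=y_0$ to $y=\eta$, we obtain
\begin{align*}
J(y_0)&=\int_{\mathbb{R}}\chi'(x+i\eta)\overline{\chi(x+i)}\,dx\\
&=\int_{\mathbb{R}}\chi'(x+i\eta)\chi(x+i)\,dx-2i\int_{\mathbb{R}}\chi'(x+i\eta)\Im\chi(x+i)\,dx.
\end{align*}
In the first integral of the last line, Cauchy's theorem allows us to replace $x$ by $x+i$.
Both integrals are then $O(\varepsilon)$ by \eqref{eq:chi1} and \eqref{eq:chi2}, and so is $J(2)$.
Hence
\begin{equation} \label{eq:above}
\int_{y_0}^2I(y)\,dy=\frac{N'(2)-N'(y_0)}{4}\lesssim\varepsilon.
\end{equation}

\emph{Step 4: the remaining strip.}
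By \eqref{eq:above}, there exists $y_1\in[y_0,y_0+\eta]$ with $I(y_1)\lesssim\varepsilon/\eta$.
By \eqref{eq:chi1}, $I(\eta)\lesssim1$.
Plancherel's theorem represents $I$ as the Laplace transform of a non-negative function, and so $\log I$ is convex.
Each $y\in[1/2,y_0]$ can be written as $y=\vartheta\eta+(1-\vartheta)y_1$ with $0\le\vartheta\le4\eta$.
Since $\varepsilon^{-\eta}=50^4$, we get
\[
I(y)\lesssim\Bigl(\frac\varepsilon\eta\Bigr)^{1-\vartheta}\le\frac\varepsilon\eta\,\varepsilon^{-4\eta}\lesssim\frac\varepsilon\eta.
\]
The interval $[1/2,y_0]$ has length $\eta/2$.
Thus $\int_{1/2}^2I(y)\,dy\lesssim\varepsilon$.
Integrating $\chi'$ along vertical lines from $y=2$, we also get $N(y)\lesssim\varepsilon$ for $1/2\le y\le2$.
On the rectangle in \eqref{eq:local}, we have $|\phi'|\lesssim|\chi|+|\chi'|$, and the proposition follows.
\end{proof}

\subsection{Return to the disk}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
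Let $T:=\log(1/r)$ and
\[
\phi(z):=\frac{g(e^{iTz})-L}{iT},\quad z\in\mathbb{H}.
\]
Then $\Im\phi=(L-\Re g(e^{iTz}))/T\ge0$ for $y\ge1$, and
\[
e^{iT(z+\phi(z))}=e^{-L}f(e^{iTz}).
\]
If $z+\phi(z)=z'+\phi(z')$, then $e^{iTz}=e^{iTz'}$.
Hence $\phi(z)=\phi(z')$ and $z=z'$.
Thus Proposition~\ref{prop:local} applies to $\phi(\cdot+x_0)$ for every real $x_0$.

The function $\phi$ has period $2\pi/T$.
The mean of $\Im\phi(x+2i)$ over a period is $L/T$, and that of $|\phi'(x+iy)|^2$ is
\[
\mathcal{I}(y):=\sum_{n\ge1}n^2|g_n|^2r^{2ny}.
\]
Averaging \eqref{eq:local} over $x_0$, we obtain
\[
\int_{1/2}^1\mathcal{I}(y)\,dy\lesssim\frac LT+\mathcal{I}(2).
\]
Since $\mathcal{I}$ is non-increasing, \eqref{eq:logarea} gives
\[
\mathcal{I}(2)\le\int_1^\infty\mathcal{I}(y)\,dy=\frac1{2T}\sum_{n\ge1}n|g_n|^2r^{2n}\le\frac LT.
\]
Therefore $D(g)=2T\int_{1/2}^\infty\mathcal{I}(y)\,dy\lesssim L$.
\end{proof}

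\begin{proof}[Proof of Corollary~\ref{cor:K}]
In view of Theorems~\ref{thm:false}--\ref{thm:const}, it remains to show that $K(r)$ tends to its supremum as $r\uparrow1$.
The root transform $f(z^m)^{1/m}\in S$ replaces $g(z)$ by $g(z^m)/m$.
Each side of \eqref{eq:Milin} for this function at the radius $r$ is $1/m$ times the same side for $f$ at the radius $r^m$.
Hence $K(r)\ge K(r^m)$.
Given $s\in(0,1)$, we can choose $m=m(r)$ so that $r^m\to s$ as $r\uparrow1$.
As a supremum of continuous functions, $K$ is lower semicontinuous.
Thus $\liminf_{r\uparrow1}K(r)\ge K(s)$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Two quantitative questions remain.
The first is to find the largest $r_*$ such that \eqref{eq:Milin} holds on $S$ for all $r\le r_*$.
Our results give $0<r_*<0.77$.
The constants in Section~\ref{sec:proof2} are effective, but we have not computed them.

The second is to find $\sup_rK(r)$.
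By the additive estimate mentioned in Section~\ref{sec:intro}, the ratio of the two sides of \eqref{eq:Milin} is at most $1+(\log4)/L$.
Since the supremum exceeds one, it can be approached only along sequences for which $M(r,f)/r$ stays bounded.
We do not know whether it is attained.

\end{document}
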